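\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}

\title{Unclassifiable holomorphic flows on $\CC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complete holomorphic vector fields on $\CC^2$ have been classified under algebraicity or properness assumptions.
We show that the general classification problem has a negative solution: for every $n\geq2$, complete holomorphic vector fields on $\CC^n$ cannot be classified by countable structures, either up to holomorphic conjugacy or up to holomorphic orbit equivalence.
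This is so already for the fields which generate free actions of $\CC$, and it also holds for the conjugacy classes of $\Aut(\CC^n)$.
For $n\geq13$ we prove that these three relations are complete analytic, hence not Borel, and strictly more complicated than isomorphism of countable graphs.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{holomorphic flow} on $\CC^n$ is a holomorphic action $(t,x)\mapsto\varphi_t(x)$ of the additive group $\CC$.
Flows correspond bijectively to complete holomorphic vector fields, and we write $V_\varphi$ for the generator of $\varphi$.
The flow is \emph{free} if $\varphi_t$ has no fixed point for $t\neq0$.
Let $\Aut(\CC^n)$ be the group of holomorphic automorphisms.
Two flows $\varphi$ and $\psi$ are \emph{conjugate} if $h_*V_\varphi=V_\psi$ for some $h\in\Aut(\CC^n)$.
They are \emph{orbit equivalent} if $h_*V_\varphi=gV_\psi$ for some $h\in\Aut(\CC^n)$ and some entire function $g$ without zeros.
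For free flows the latter means that the two foliations by orbits are isomorphic.

The basic example is the translation flow
\[
\tau_t(x)=x+te,\qquad e=(0,\dots,0,1).
\]
On $\CC$ all automorphisms are affine, and every free flow is conjugate to $\tau$.

The problem of classifying holomorphic flows on $\CC^2$ goes back to Suzuki \cite{suzuki}, who found normal forms for the algebraic flows and for the flows with proper orbits.
Brunella \cite{brunella} classified the complete polynomial vector fields on $\CC^2$, and Bustinduy \cite{bustinduy} extended this to complete fields whose foliation is polynomial.
For single maps, the conjugacy classes of polynomial automorphisms of $\CC^2$ were described by Friedland and Milnor \cite{fm}.
These results leave open the classification of arbitrary flows and automorphisms.

Our aim is to prove that such a classification is impossible, in the following sense.
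An equivalence relation on a Polish space is \emph{classifiable by countable structures} if there is a Borel map $\theta$ to the space of structures on $\NN$ in some countable language, such that $x$ and $y$ are equivalent exactly when $\theta(x)$ and $\theta(y)$ are isomorphic (see \cite{hjorth,gao}).
This allows complete invariants which are sequences of numbers or of entire functions, countable sets of these, or countable groups and graphs.
By \cite{kechris} it also allows Borel normal forms, with functional parameters, which are unique up to the action of a Lie group.
We give $\Aut(\CC^n)$ and the space $\FF$ of flows on $\CC^n$ the topology of locally uniform convergence. Both are Polish.

In ergodic theory, classification by countable structures was ruled out in \cite{hjorth2,fw,klp}, and the isomorphism relation was shown to be non-Borel in \cite{frw}.
For diffeomorphisms, Foreman and Gorodetski \cite{fg} reduced graph isomorphism to topological conjugacy, and Kunde \cite{kunde} excluded complete numerical invariants for smooth conjugacy on the circle.
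As pointed out in \cite{questions}, the construction of Foreman and Gorodetski rests on $C^\infty$ surgery and does not directly extend to analytic maps.
For holomorphic flows we prove the following.

\begin{Thm}\label{main1}
Let $n\geq2$. None of the following relations is classifiable by countable structures:
\begin{enumerate}
\item conjugacy of holomorphic flows on $\CC^n$;
\item orbit equivalence of holomorphic flows on $\CC^n$;
\item conjugacy in the group $\Aut(\CC^n)$.
\end{enumerate}
This remains true if (1) and (2) are restricted to free flows, and (3) to the time-one maps of free flows.
\end{Thm}

The bound on $n$ is sharp.
The flows responsible for the theorem are limits of conjugates of $\tau$.

In higher dimension we can encode an arbitrary countable graph in the zero set of a complete vector field.
Our graphs are simple and have vertex set $\ZZ$. With the product topology they form a Cantor space.

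\begin{Thm}\label{main2}
Let $n\geq13$. There is a continuous map $\Gamma\mapsto\varphi^\Gamma$ from graphs to holomorphic flows on $\CC^n$ for which the following are equivalent:
\begin{enumerate}
\item $\Gamma$ and $\Gamma'$ are isomorphic;
\item $\varphi^\Gamma$ and $\varphi^{\Gamma'}$ are conjugate;
\item $\varphi^\Gamma$ and $\varphi^{\Gamma'}$ are orbit equivalent;
\item $\varphi^\Gamma_1$ and $\varphi^{\Gamma'}_1$ are conjugate in $\Aut(\CC^n)$.
\end{enumerate}
\end{Thm}

The graph appears as the incidence pattern of two families of surfaces, along which the linear part of the vector field changes its Jordan form.
Recall that an analytic subset of a Polish space, in the sense of Suslin, is \emph{complete} if every analytic set is its preimage under some Borel map.
Together the two theorems give

\begin{Thm}\label{main3}
For $n\geq13$ each of the three relations in theorem \ref{main1} is a complete analytic set of pairs, and in particular is not Borel.
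Graph isomorphism is Borel reducible to each of them, and none of them is Borel reducible to graph isomorphism.
\end{Thm}

We do not know whether these relations are Borel when $2\leq n\leq12$.

\section{Turbulence and holomorphic flows}

The proof of theorem \ref{main1} uses Hjorth's notion of turbulence \cite{hjorth}.
Let a Polish group $G$ act continuously on a Polish space $X$.
Take $x\in X$, an open set $U\ni x$ and an open neighbourhood $W$ of the identity in $G$.
The \emph{local orbit} $O(x,U,W)$ is the set of endpoints of finite sequences
\[
x=x_0,\ x_1,\ \dots,\ x_k\in U\qquad\text{with}\qquad x_{i+1}\in W\cdot x_i .
\]
The point $x$ is \emph{turbulent} if the closure of each of its local orbits has non-empty interior.

From now on $n\geq2$ and $G=\Aut(\CC^n)$. This Polish group acts continuously on $\FF$ by $(h\cdot\varphi)_t=h\circ\varphi_t\circ h^{-1}$.
We denote by $\TT$ the closure of the orbit $G\cdot\tau$ in $\FF$, and by $B_r\subset\CC^n$ the closed ball of radius $r$ about the origin.

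\begin{Rem}\label{periodic}
The space $\TT$ contains periodic flows arbitrarily close to $\tau$.
Indeed, for $\varepsilon\in\CC\setminus\{0\}$ and $\delta\in\CC$ the vector field $\delta\,\partial_{x_1}+(1+\varepsilon x_n)\,\partial_{x_n}$ has the flow
\[
\rho^{\varepsilon,\delta}_t(x)=\Big(x_1+\delta t,\ x_2,\dots,x_{n-1},\ \exp(\varepsilon t)x_n+\frac{\exp(\varepsilon t)-1}{\varepsilon}\Big).
\]
If $\delta\neq0$, then
\[
h(x)=\Big(\delta x_n,\ x_2,\dots,x_{n-1},\ \exp(\varepsilon x_n)x_1+\frac{\exp(\varepsilon x_n)-1}{\varepsilon}\Big)
\]
is an automorphism and $h\circ\tau_t=\rho^{\varepsilon,\delta}_t\circ h$.
Letting $\delta\to0$ we find that $\rho^{\varepsilon,0}\in\TT$.
This flow is the identity at time $2\pi i/\varepsilon$, and it tends to $\tau$ as $\varepsilon\to0$.
\end{Rem}

A generic flow in $\TT$ therefore imitates a translation at some times and a periodic flow at others.
This is an instance of the Baire category form \cite{fh} of the method of Anosov and Katok \cite{ak}.
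We will tell flows apart by comparing these two sets of times.
The use of prescribed return times to make conjugacy classes meagre is borrowed from del Junco and Lema\'nczyk \cite{djl} and Rosendal \cite{rosendal}.

\begin{Def}
A flow $\varphi$ is \emph{escaping} if for every integer $m\geq1$ there is an integer $r\geq m$ such that
\begin{equation}\label{escape}
\varphi_t(B_m)\cap B_m=\emptyset\qquad\text{whenever}\qquad r/m\leq|t|\leq mr .
\end{equation}
It is \emph{rigid along} a sequence of positive integers $r_k\to\infty$ if some subsequence of $(\varphi_{r_k})$ converges to the identity.
We let $\XX\subset\TT$ be the set of flows which are free and escaping.
\end{Def}

\begin{Lem}\label{generic}
The set $\XX$ is a $G$-invariant dense $G_\delta$ subset of $\TT$ containing $\tau$.
\end{Lem}
\begin{proof}
For fixed $m$ and $r$, condition \eqref{escape} is open by compactness.
So is the condition that $\varphi_t(x)\neq x$ for all $x\in B_m$ and $1/m\leq|t|\leq m$.
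Hence $\XX$ is a $G_\delta$ set.
The flow $\tau$ is free and satisfies \eqref{escape} as soon as $r>2m^2$.

Freeness is clearly preserved by conjugation.
Let $\varphi$ be escaping, and let $h\in G$ and $m\geq1$.
Choose an integer $m'\geq m$ with $h^{-1}(B_m)\subset B_{m'}$.
If $r\geq m'$ satisfies \eqref{escape} for $\varphi$ and $m'$, then it satisfies \eqref{escape} for $h\cdot\varphi$ and $m$.
Thus $\XX$ is invariant. It is dense because it contains $G\cdot\tau$.
\end{proof}

\begin{Lem}\label{rigid}
For every sequence of positive integers $r_k\to\infty$, the flows which are rigid along $(r_k)$ form a dense $G_\delta$ subset of $\TT$.
\end{Lem}
\begin{proof}
The set in question is the intersection of the open sets
\[
U_m=\Big\{\psi\in\TT:\ \max_{x\in B_m}|\psi_{r_k}(x)-x|<1/m\ \text{ for some }k\geq m\Big\}.
\]
Let $h\in G$ and put $\varepsilon_k=2\pi i/r_k$.
By remark \ref{periodic} the flow $h\cdot\rho^{\varepsilon_k,0}$ lies in $\TT$ and is the identity at time $r_k$, so it lies in $U_m$ for $k\geq m$.
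It converges to $h\cdot\tau$ as $k\to\infty$.
The closure of $U_m$ therefore contains $G\cdot\tau$, and so $U_m$ is dense.
Baire's theorem finishes the proof.
\end{proof}

The next lemma uses the rescaling isotopy familiar from Anders\'en--Lempert theory \cite{al}.

\begin{Lem}\label{turbulent}
The flow $\tau$ is a turbulent point for the action of $G$ on $\XX$.
\end{Lem}
\begin{proof}
For $R>0$ and $0<\eta<1$ the set
\[
U(R,\eta)=\Big\{\varphi\in\XX:\ \max_{B_R}|V_\varphi-e|<\eta\Big\}
\]
is open.
These sets form a neighbourhood basis at $\tau$.
Indeed, if $\varphi\in U(2m+1,\eta)$ and $m\eta<1$, then integration along the segment $[0,t]$ gives $|\varphi_t(x)-\tau_t(x)|\leq m\eta$ for $x\in B_m$ and $|t|\leq m$.
It is therefore enough to show, for $U=U(R,\eta)$ and any $W$, that
\begin{equation}\label{local}
U\cap G\cdot\tau\subset O(\tau,U,W),
\end{equation}
since the left-hand side is dense in $U$.

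Let $\varphi=h\cdot\tau\in U$.
Translations commute with $\tau$, so we may assume that $h(0)=0$.
Put $h_s(x)=h(sx)/s$ for $0<s\leq1$ and $h_0=Dh(0)$.
This is a continuous path in $G$, and the generator of $h_s\cdot\tau$ at a point $x$ is
\[
Dh\big(h^{-1}(sx)\big)e=V_\varphi(sx).
\]
Hence $h_s\cdot\tau\in U$ for all $s\in[0,1]$.
The generator of $h_0\cdot\tau$ is the constant field $v=V_\varphi(0)$, and $|v-e|<\eta<1$.
The linear maps
\[
L_s(x)=x+sx_n(v-e),\qquad 0\leq s\leq1,
\]
are thus invertible, and $L_s\cdot\tau$ has the constant generator $e+s(v-e)$.
So $L_s\cdot\tau\in U$ and $L_1\cdot\tau=h_0\cdot\tau$.

Following first the path $L_s$ and then the path $h_sh_0^{-1}L_1$, we obtain a continuous path $(g_s)_{0\leq s\leq2}$ in $G$ with $g_0=\mathrm{id}$, $g_2\cdot\tau=\varphi$ and $g_s\cdot\tau\in U$ for all $s$.
For a fine enough subdivision $0=s_0<\dots<s_k=2$, all the elements $g_{s_{i+1}}g_{s_i}^{-1}$ lie in $W$.
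This proves \eqref{local}.
\end{proof}

We will apply Hjorth's theorem in the following form, for which see \cite[Theorems 3.18 and 3.21]{hjorth} or the introduction of \cite{klp}.

\begin{Thm}[Hjorth]\label{hjorth}
Let a Polish group act continuously on a Polish space $X$.
Assume that every orbit is meagre and that some point with dense orbit is turbulent.
Let $\theta$ be a Borel map from $X$ to a space of countable structures which sends points of the same orbit to isomorphic structures.
Then there is a comeagre set $C\subset X$ such that the structures $\theta(x)$, $x\in C$, are all isomorphic.
\end{Thm}

\section{Proof of theorem \ref{main1}}

By lemma \ref{generic}, $\XX$ is a Polish space on which $G$ acts, and the orbit of $\tau$ is dense in it.
We consider three equivalence relations on $\XX$: conjugacy, orbit equivalence, and conjugacy of the time-one maps in $G$.
The first is contained in the other two.
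We begin by showing that all their classes are meagre.

Fix $\varphi\in\XX$, and for each $m$ choose an integer $r_m\geq m$ satisfying \eqref{escape}.
If $c\in\CC\setminus\{0\}$, then $r_m/m\leq|cr_m|\leq mr_m$ for all large $m$. Hence
\begin{equation}\label{infinity}
|\varphi_{cr_m}(0)|\to\infty\qquad\text{for every }c\in\CC\setminus\{0\}.
\end{equation}
We claim that a flow $\psi$ which is equivalent to $\varphi$ in any of the three senses is not rigid along $(r_m)$.

Suppose first that $\psi_1=h\circ\varphi_1\circ h^{-1}$.
As the $r_m$ are integers, we have $\psi_{r_m}(h(0))=h(\varphi_{r_m}(0))$, and this tends to infinity by \eqref{infinity}.

Suppose next that $h_*V_\varphi=gV_\psi$.
The entire curve $\gamma(t)=h(\varphi_t(0))$ satisfies $\gamma'=g(\gamma)V_\psi(\gamma)$.
Let $a$ be the primitive of $g\circ\gamma$ with $a(0)=0$.
The derivative of $t\mapsto\psi_{-a(t)}(\gamma(t))$ vanishes, so
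\[
\gamma(t)=\psi_{a(t)}(h(0)).
\]
Since $\varphi$ is free, $\gamma$ is injective, and hence so is the entire function $a$.
It follows that $a(t)=t/c$ for some $c\neq0$.
Thus $\psi_{r_m}(h(0))=h(\varphi_{cr_m}(0))$ again tends to infinity, and the claim is proved.

By lemma \ref{rigid} each of the three classes of $\varphi$ is meagre in $\TT$, and therefore in its dense $G_\delta$ subset $\XX$.
Together with lemma \ref{turbulent}, this verifies the hypotheses of theorem \ref{hjorth} for the action of $G$ on $\XX$.

Now suppose that a Borel map $\theta$ classifies one of the three relations on $\XX$ by countable structures.
Conjugate flows then have isomorphic images, so by theorem \ref{hjorth} one class of the relation is comeagre.
This class is also meagre, which contradicts Baire's theorem.
All flows in $\XX$ are free, so we have proved parts (1) and (2) in their restricted form.
A classification of the time-one maps of free flows would give, by composition with the continuous map $\varphi\mapsto\varphi_1$, a classification of the third relation on $\XX$.
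This proves part (3). \qed

\section{Construction of flows from graphs}

This section contains the proofs of theorems \ref{main2} and \ref{main3}.

\subsection{Proof of theorem \ref{main2}}

Let $P=\ZZ\times\{0\}\subset\CC^2$ and
\[
S:\CC^2\to\CC^2,\qquad S(a)=(\sin\pi a_1,\ a_2).
\]
The components of $S$ generate the ideal sheaf of $P$.
We will repeatedly use the following consequence of Cartan's theorem B: if finitely many entire functions generate an ideal sheaf, then every global section of that sheaf is a linear combination of them with entire coefficients.
Values of maps are treated as column vectors.

Rosay and Rudin \cite{rr} showed that every permutation of $P$ extends to an automorphism of $\CC^2$.
We need to keep track of the effect on $S$.

\begin{Lem}\label{permute}
For every permutation $\sigma$ of $\ZZ$ there are $\alpha\in\Aut(\CC^2)$ and a holomorphic map $A:\CC^2\to\GL_2(\CC)$ such that $\alpha(j,0)=(\sigma(j),0)$ for all $j\in\ZZ$ and $S\circ\alpha=AS$.
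\end{Lem}
\begin{proof}
Choose entire functions $p$ and $q$ with $p(j)=\sigma(j)$ and $q(j)=j-\sigma^{-1}(j)$ for $j\in\ZZ$.
Let $\alpha$ be obtained by applying, in this order, the shears
\[
(a_1,\,a_2+p(a_1)),\qquad(a_1+q(a_2),\,a_2),\qquad(a_1,\,a_2-a_1).
\]
They move $(j,0)$ to $(j,\sigma(j))$, then to $(\sigma(j),\sigma(j))$, and then to $(\sigma(j),0)$.

The components of $T=S\circ\alpha$ also generate the ideal sheaf of $P$.
In particular $T=A_0S$ for an entire matrix $A_0$.
At the points of $P$ we have $DT=A_0\,DS$, so $\det A_0$ does not vanish there.
Choose an entire function $f$ on $\CC^2$ with $\exp f=\det A_0$ on $P$, and write
\[
\exp f-\det A_0=c_1T_1+c_2T_2
\]
with $c_1,c_2$ entire.
Let $\ell$ be the row $(-S_2,S_1)$, let $c$ be the column $(-c_2,c_1)$, and put $A=A_0+c\,\ell$.
Since $\ell S=0$ we still have $AS=T$.
From $T=A_0S$ one gets $\ell\adj(A_0)=(-T_2,T_1)$, and therefore
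\[
\det A=\det A_0+\ell\adj(A_0)\,c=\det A_0+c_1T_1+c_2T_2=\exp f.\qedhere
\]
\end{proof}

Fix an enumeration $(E_k)_{k\in\ZZ}$, without repetitions, of the two-element subsets of $\ZZ$.
Given a graph $\Gamma$, call a pair $(j,k)\in\ZZ^2$ \emph{$\Gamma$-incident} if $E_k$ is an edge of $\Gamma$ and $j\in E_k$.
The entire functions
\[
\chi_j(z)=\exp\big(-(z-j)^2\big)\,\frac{\sin\pi(z-j)}{\pi(z-j)},\qquad j\in\ZZ,
\]
equal $1$ at $j$ and vanish at the other integers, and $\sum_j|\chi_j|$ converges locally uniformly.
Hence
\[
g_\Gamma(a,b)=\sum_{(j,k)\text{ not $\Gamma$-incident}}\chi_j(a_1)\chi_k(b_1)
\]
is an entire function on $\CC^2\times\CC^2$ which depends continuously on $\Gamma$.
Its value at $((j,0),(k,0))$ is $0$ if $(j,k)$ is $\Gamma$-incident, and $1$ otherwise.

Write $x=(a,b,y)\in\CC^2\times\CC^2\times\CC=\CC^5$ and define $F,F_\Gamma:\CC^5\to\CC^3$ by
\[
F(x)=\big(S(a),\,y\big),\qquad F_\Gamma(x)=\big(S(b),\,y-g_\Gamma(a,b)\big).
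\]
The connected components of their zero sets are, respectively, the surfaces
\[
Y_j=\{a=(j,0),\ y=0\},\qquad Z^\Gamma_k=\{b=(k,0),\ y=g_\Gamma(a,b)\},
\]
where $j,k\in\ZZ$. By construction
\begin{equation}\label{incidence}
Y_j\cap Z^\Gamma_k\neq\emptyset\quad\Longleftrightarrow\quad(j,k)\text{ is $\Gamma$-incident}.
\end{equation}
On $\CC^n$ we use coordinates $(x,u,v,u',v',w)$ with $x\in\CC^5$, $u,u'\in\CC$, $v,v'\in\CC^3$ and $w\in\CC^{n-13}$.
We let $\varphi^\Gamma_t$ send this point to
\[
\Big(x,\ e^tu,\ e^t\big(v+tuF(x)\big),\ e^{2t}u',\ e^{2t}\big(v'+tu'F_\Gamma(x)\big),\ e^{3t}w\Big),
\]
where $e^t$ stands for $\exp t$.
This is a holomorphic flow, and it depends continuously on $\Gamma$.
Condition (2) of the theorem obviously implies (3) and (4).

We show that (1) implies (2).
Let $\sigma$ be an isomorphism from $\Gamma$ to $\Gamma'$, and let $\kappa$ be the permutation of $\ZZ$ defined by $E_{\kappa(k)}=\sigma(E_k)$.
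Lemma \ref{permute} gives a pair $(\alpha,A)$ for $\sigma$ and a pair $(\beta,B)$ for $\kappa$.
The pair $(j,k)$ is $\Gamma$-incident exactly when $(\sigma(j),\kappa(k))$ is $\Gamma'$-incident.
So $g_{\Gamma'}(\alpha(a),\beta(b))-g_\Gamma(a,b)$ vanishes on $P\times P$.
The ideal sheaf of this set is generated by the components of $S(a)$ and $S(b)$, whence
\[
g_{\Gamma'}(\alpha(a),\beta(b))-g_\Gamma(a,b)=\xi(a,b)S(a)+\zeta(a,b)S(b)
\]
for some entire row vectors $\xi$ and $\zeta$.
The automorphism
\[
H(a,b,y)=\big(\alpha(a),\ \beta(b),\ y+\xi(a,b)S(a)\big)
\]
of $\CC^5$ then satisfies $F\circ H=MF$ and $F_{\Gamma'}\circ H=M'F_\Gamma$, with the invertible $3\times3$ matrices
\[
M=\begin{pmatrix}A(a)&0\\ \xi(a,b)&1\end{pmatrix},\qquad
M'=\begin{pmatrix}B(b)&0\\ -\zeta(a,b)&1\end{pmatrix}.
\]
Consequently
\[
h(x,u,v,u',v',w)=\big(H(x),\ u,\ M(x)v,\ u',\ M'(x)v',\ w\big)
\]
is an automorphism of $\CC^n$ with $h\circ\varphi^\Gamma_t=\varphi^{\Gamma'}_t\circ h$.

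It remains to deduce (1) from either (3) or (4).
The zero set of the generator of $\varphi^\Gamma$ and the fixed point set of $\varphi^\Gamma_1$ are both equal to $\CC^5\times\{0\}$, which we identify with $\CC^5$.
At a point $x$ of this set the generator has the block diagonal linear part
\[
J_\Gamma(x)=0_5\oplus\begin{pmatrix}1&0\\F(x)&I_3\end{pmatrix}\oplus\begin{pmatrix}2&0\\F_\Gamma(x)&2I_3\end{pmatrix}\oplus3I_{n-13},
\]
and the derivative of $\varphi^\Gamma_1$ is $\exp J_\Gamma(x)$.
The eigenvalue $1$ of $J_\Gamma(x)$ is semisimple exactly when $F(x)=0$, and the eigenvalue $2$ is semisimple exactly when $F_\Gamma(x)=0$.
The same holds for the eigenvalues $\exp1$ and $\exp2$ of $\exp J_\Gamma(x)$.

An automorphism $h$ which realises (3) or (4) restricts to an automorphism $H$ of $\CC^5$.
In case (4) the matrices $\exp J_\Gamma(x)$ and $\exp J_{\Gamma'}(H(x))$ are similar.
In case (3) the matrix $J_\Gamma(x)$ is similar to a scalar multiple of $J_{\Gamma'}(H(x))$, and the scalar is $1$ because these two matrices have the same non-zero trace.
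In both cases $H$ preserves $\{F=0\}$ and maps $\{F_\Gamma=0\}$ onto $\{F_{\Gamma'}=0\}$.
There are thus permutations $\sigma$ and $\kappa$ of $\ZZ$ with
\[
H(Y_j)=Y_{\sigma(j)},\qquad H(Z^\Gamma_k)=Z^{\Gamma'}_{\kappa(k)}.
\]
By \eqref{incidence}, two distinct vertices $i$ and $j$ are adjacent in $\Gamma$ if and only if some $Z^\Gamma_k$ meets both $Y_i$ and $Y_j$, and likewise for $\Gamma'$.
Hence $\sigma$ is an isomorphism from $\Gamma$ to $\Gamma'$. \qed

\subsection{Proof of theorem \ref{main3}}

The two conjugacy relations come from continuous actions of the Polish group $G$, so they are analytic.
Orbit equivalence is the projection of the closed set of quadruples $(\varphi,\psi,h,f)$, with $f$ entire, for which $h_*V_\varphi=\exp(f)V_\psi$. So it is analytic as well.

By theorem \ref{main2}, graph isomorphism reduces continuously to each of the three relations.
Graph isomorphism is a complete analytic set of pairs (see \cite{fs,gao}), and hence so are they.
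Finally, a Borel reduction of one of them to graph isomorphism would be a classification by countable structures, which theorem \ref{main1} excludes. \qed

\begin{thebibliography}{99}

\bibitem{al}
E. Anders\'en and L. Lempert,
\emph{On the group of holomorphic automorphisms of $\CC^n$},
Invent. Math. 110 (1992), 371--388.

\bibitem{ak}
D. V. Anosov and A. B. Katok,
\emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms},
Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{brunella}
M. Brunella,
\emph{Complete polynomial vector fields on the complex plane},
Topology 43 (2004), 433--445.

\bibitem{bustinduy}
A. Bustinduy,
\emph{Complete holomorphic vector fields on $\CC^2$ whose underlying foliation is polynomial},
Internat. J. Math. 21 (2010), 333--347.

\bibitem{questions}
J. Buzzi, N. Chandgotia, M. Foreman, S. Gao, F. Garc\'ia-Ramos, A. Gorodetski, F. Le Ma\^itre, F. Rodr\'iguez-Hertz and M. Sabok,
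\emph{Open questions in descriptive set theory and dynamical systems},
arXiv:2305.00248.

\bibitem{djl}
A. del Junco and M. Lema\'nczyk,
\emph{Generic spectral properties of measure-preserving maps and applications},
Proc. Amer. Math. Soc. 115 (1992), 725--736.

\bibitem{fh}
A. Fathi and M. R. Herman,
\emph{Existence de diff\'eomorphismes minimaux},
Ast\'erisque 49 (1977), 37--59.

\bibitem{fg}
M. Foreman and A. Gorodetski,
\emph{Anti-classification results for smooth dynamical systems. Preliminary report},
arXiv:2206.09322.

\bibitem{frw}
M. Foreman, D. J. Rudolph and B. Weiss,
\emph{The conjugacy problem in ergodic theory},
Ann. of Math. (2) 173 (2011), 1529--1586.

\bibitem{fw}
M. Foreman and B. Weiss,
\emph{An anti-classification theorem for ergodic measure preserving transformations},
J. Eur. Math. Soc. 6 (2004), 277--292.

\bibitem{fm}
S. Friedland and J. Milnor,
\emph{Dynamical properties of plane polynomial automorphisms},
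Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem{fs}
H. Friedman and L. Stanley,
\emph{A Borel reducibility theory for classes of countable structures},
J. Symbolic Logic 54 (1989), 894--914.

\bibitem{gao}
S. Gao,
\emph{Invariant descriptive set theory},
CRC Press, Boca Raton, 2009.

\bibitem{hjorth}
G. Hjorth,
\emph{Classification and orbit equivalence relations},
Math. Surveys Monogr. 75, Amer. Math. Soc., Providence, 2000.

\bibitem{hjorth2}
G. Hjorth,
\emph{On invariants for measure preserving transformations},
Fund. Math. 169 (2001), 51--84.

\bibitem{kechris}
A. S. Kechris,
\emph{Countable sections for locally compact group actions},
Ergodic Theory Dynam. Systems 12 (1992), 283--295.

\bibitem{klp}
D. Kerr, H. Li and M. Pichot,
\emph{Turbulence, representations, and trace-preserving actions},
Proc. Lond. Math. Soc. (3) 100 (2010), 459--484.

\bibitem{kunde}
P. Kunde,
\emph{There is no complete numerical invariant for smooth conjugacy of circle diffeomorphisms},
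arXiv:2209.02137.

\bibitem{rr}
J.-P. Rosay and W. Rudin,
\emph{Holomorphic maps from $\CC^n$ to $\CC^n$},
Trans. Amer. Math. Soc. 310 (1988), 47--86.

\bibitem{rosendal}
C. Rosendal,
\emph{The generic isometry and measure preserving homeomorphism are conjugate to their powers},
Fund. Math. 205 (2009), 1--27.

\bibitem{suzuki}
M. Suzuki,
\emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes},
Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 517--546.

\end{thebibliography}
\end{document}
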